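\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\shf{{\cal F}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Probabilistic representation for a degenerate porous media type
equation: a proof by random walks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} Barbu, R\"ockner and Russo represented the solution of a
one-dimensional porous media type equation, with a degenerate and
discontinuous coefficient, by the marginal laws of a non-linear diffusion.
We give a short proof of their theorem, without their additional conditions
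on the coefficient or on the initial density. Suitable local averages of the
solution are exactly the marginal laws of an explicit random walk, and the
diffusion is a limit of these walks. The argument needs no regularity theory,
no auxiliary stochastic differential equation and no uniqueness theorem for a
linear Fokker--Planck equation. It does not invoke the superposition principle.

\medskip
{\bf Key words}: degenerate porous media type equation, probabilistic
representation, random walk.

{\bf 2020 AMS-classification}: 60H30, 60H10, 60F17, 35K65.

\section{Introduction}

This paper concerns the evolution problem in $L^1(\R)$
\begin{equation}\label{PME}
\left\{
\begin{array}{rcl}
\partial_t u &\in& \frac12\,\partial^2_{xx}\beta(u), \quad t\in[0,\infty[,\\
u(0,\cdot)&=&u_0,
\end{array}
\right.
\end{equation}
understood in the sense of distributions, with the following data.

\begin{hypo}\label{H1}
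\begin{itemize}
\item $\beta:\R\to2^\R$ is a maximal monotone graph, and for some $c>0$ we
have $|w|\le c|r|$ whenever $w\in\beta(r)$.
\item $\Phi:\R\to2^{\R_+}$ is a bounded map with non-empty values, such that
$\beta(r)=\Phi^2(r)\,r$.
\item $u_0$ is a bounded probability density.
\end{itemize}
\end{hypo}

The model case, which comes from self-organized criticality, is
$\Phi(r)=H(r-e_c)$, where $e_c>0$ and $H$ is the Heaviside graph.

\begin{defi}
Following \cite{BaRR}, we call $\beta$ {\bf degenerate} if $\Phi(0)=\{0\}$ and
$\sup\Phi(r)\to0$ as $r\downarrow0$. A degenerate $\beta$ is {\bf strictly
increasing after some zero} if, for some $e_c\ge0$, it vanishes on $[0,e_c[$
and is strictly increasing on $[e_c,\infty[$.
\end{defi}

For single-valued $\Phi$, a probabilistic representation of \eqref{PME} is a
weak solution of
\begin{equation}\label{NLSDE}
\left\{
\begin{array}{l}
Y_t=Y_0+\int_0^t\Phi(u(s,Y_s))\,dW_s,\\[1mm]
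Y_t \text{ has density } u(t,\cdot).
\end{array}
\right.
\end{equation}
The multivalued version is Definition \ref{DRep} below.

The analytic theory of \eqref{PME} is classical, see
\cite{BBC,BrC,BeC}. Representations such as \eqref{NLSDE} originate with
McKean \cite{McK}. They were obtained in \cite{BCRV} for powers
$\beta(r)=|r|^{m-1}r$, $m>1$, and in \cite{BlRR} for discontinuous $\beta$ with
$\Phi$ bounded away from zero. The main theorem of Barbu, R\"ockner and Russo
\cite[Theorem 5.4]{BaRR} gives a representation for degenerate $\beta$,
provided that $\beta$ is strictly increasing after some zero or that $u_0$ has
locally bounded variation. Their proof starts from the result of \cite{BlRR}
for $\beta+\varepsilon\,{\rm id}$. To let $\varepsilon\to0$, they establish an
energy equality and the almost everywhere continuity of a section of $\Phi(u)$.

The simplest proof known to us is the later one of Barbu and R\"ockner
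\cite{BR18,BR20}, which also removes the additional conditions. They freeze the
coefficient, regard $u$ as a solution of a linear Fokker--Planck equation, and
apply the superposition principle of Figalli \cite[Theorem 2.6]{Fig} and
Trevisan \cite[Theorem 2.5]{Tre}. The construction of the process is then
contained in that principle. For bounded coefficients its proof has four stages:
\begin{enumerate}
\item[(i)] mollify the solution, to get an equation with smooth, possibly
degenerate, coefficients;
\item[(ii)] construct a diffusion with these coefficients;
\item[(iii)] identify its marginals with the mollified solution, through a
uniqueness theorem which rests on regular solutions of the backward Kolmogorov
equation;
\item[(iv)] pass to the limit.
\end{enumerate}

Our purpose is to show that, for \eqref{PME}, stages (ii) and (iii) can be
replaced by a one-line induction. No derivative of the mollified coefficient
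then has to be estimated. Write the equation as
$\partial_tu=\frac12\partial^2_{xx}\eta$, with $0\le\eta\le cu$. The argument
consists of the following points.
\begin{enumerate}
\item The second derivative of a tent function is a second difference of Dirac
masses. Convolution with a tent therefore turns the equation into a finite
difference equation, with no error term.
\item We also average with an exponential kernel on the scale of one
space-time cell. The inequality $\eta\le cu$ then survives the discretization,
up to a factor $e^2$. This makes the difference equation the recursion for the
laws of a random walk with steps $0,\pm h$.
\item The walks are martingales with bounded steps, so they are tight. Their
densities converge in $L^1$, which is enough to pass to the limit with a merely
measurable coefficient.
\end{enumerate}

Several ingredients are borrowed. Freezing the coefficient is the starting
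point of \cite{BR18}. Smoothing $u$ and $\eta$ with a positive kernel, taking
their quotient, and comparing it with a continuous function in the limit are
devices of Ambrosio (see \cite[Chapter 8]{AGS}) and Figalli \cite{Fig}. The
limit is identified through its quadratic variation, as in \cite{BaRR}.
Reading trinomial transition probabilities off given marginals is the idea of
the implied trees of mathematical finance \cite{Dup,DKC,Aus}, where the tent is
called a butterfly spread. A familiar obstacle there is that the resulting
numbers need not lie in $[0,1]$. Our contribution is point 2, which removes
this obstacle for an arbitrary bounded measurable coefficient, and the proof
that results. The statement obtained is not new, in view of \cite{BR18}.

Section 2 recalls what the solution of \eqref{PME} is, together with two
textbook facts from probability. Section 3 constructs the walks. In Section 4
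we state and prove the representation theorem.

\section{Preliminaries}

We write $\norm{\cdot}_1$ for the norm of $L^1(\R)$ and $f(t)$ for
$f(t,\cdot)$. Primes denote derivatives in $x$.

The next statement defines the solution which is to be represented. It is due
to \cite{BBC,BrC,BeC}; see Sections 2 and 3 of \cite{BlRR} for this formulation.

\begin{prop}\label{PSol}
Assume Hypothesis \ref{H1}.
\begin{enumerate}
\item For $f\in L^1(\R)$ and $\lambda>0$ there is a unique
$v=:J_\lambda f\in L^1(\R)$ such that $v-\frac\lambda2w''=f$ for some
$w\in L^1_{\rm loc}(\R)$ with $w\in\beta(v)$ a.e.
\item There is a unique pair $(u,\eta)$ of functions, belonging to
$(L^1\cap L^\infty)([0,T]\times\R)$ for every $T$, such that $\eta\in\beta(u)$
a.e. and
\begin{equation}\label{weak}
\int_\R u(t)\varphi\,dx=\int_\R u_0\varphi\,dx
+\frac12\int_0^t\!\int_\R\eta(s)\varphi''\,dx\,ds,
\quad t\ge0,\ \varphi\in C_0^\infty(\R).
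\end{equation}
Moreover $u\in C(\R_+;L^1(\R))$, and $u(t)=\lim_nJ_{t/n}^nu_0$ in $L^1(\R)$.
\end{enumerate}
\end{prop}

The following consequence is also classical. We include a proof because in
\cite{BaRR} it is deduced from the non-degenerate representation.

\begin{lemma}\label{LPos}
For every $t\ge0$, $u(t)$ is a probability density.
\end{lemma}

\begin{proof}
Use $\varphi(\cdot/R)$ in \eqref{weak}, with $\varphi(0)=1$, and let
$R\to\infty$. This gives $\int u(t)\,dx=1$.

It remains to see that $f\ge0$ implies $v=J_\lambda f\ge0$. Since $|w|\le c|v|$,
both $w$ and $w''$ are integrable, so $w$ is $C^1$ and vanishes at infinity.
Near a negative minimum of $w$ we would have $v<0$, hence
$w''=\frac2\lambda(v-f)<0$ a.e., which is impossible. Thus $w\ge0$, and so
$\{v<0\}\subset\{w=0\}$ up to a null set. But a.e.\ on $\{w=0\}$ we have
$w''=0$, that is $v=f\ge0$.
\end{proof}

The first probabilistic fact combines Kolmogorov's tightness criterion with the
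theorems of Prokhorov and Skorokhod, see \cite[Chapter XIII, \S1]{RY} and
\cite[Sections 5 and 6]{Bil}.

\begin{prop}\label{PTight}
Let $(X^k)$ be a sequence of continuous real processes on $\R_+$. Suppose that
the laws of $X_0^k$ are tight, and that $\E|X^k_t-X^k_s|^4\le C|t-s|^2$ for all
$k,s,t$. Then a subsequence can be realized on one probability space, with the
same laws, so as to converge a.s., locally uniformly, to a continuous process.
\end{prop}

The second is Doob's representation, see \cite[Chapter 3, Theorem 4.2]{KS}.

\begin{prop}\label{PDoob}
Let $M$ be a continuous martingale with $M_0=0$ and
$[M]_t=\int_0^t\sigma_s^2\,ds$, where $\sigma\ge0$ is progressively measurable.
Then $M_t=\int_0^t\sigma_s\,dW_s$ for a Wiener process $W$ on an extension of
the filtered probability space.
\end{prop}

\begin{proof}
Adjoin an independent Wiener process $B$, and apply L\'evy's characterization to
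$W=\int1_{\{\sigma>0\}}\sigma^{-1}dM+\int1_{\{\sigma=0\}}dB$. The martingale
$M-\int\sigma\,dW=\int1_{\{\sigma=0\}}dM$ has zero quadratic variation.
\end{proof}

\section{Random walks associated with the porous media equation}

Let $(u,\eta)$ be as in Proposition \ref{PSol}. By Lemma \ref{LPos} and
Hypothesis \ref{H1}, we can choose Borel versions such that, everywhere,
\begin{equation}\label{dom}
0\le\eta\le c\,u.
\end{equation}
For $t<0$ we put $u(t)=u_0$ and $\eta(t)=0$.

Fix a time step $\tau>0$ and define the space step $h>0$ by
\[
h^2=8c\,\tau .
\]
We use the second difference $Df(x)=f(x+h)-2f(x)+f(x-h)$ and two probability
densities, on $\R$ and on $\R^2$ respectively:
\[
\Lambda(x)=\frac{(h-|x|)^+}{h^2},\qquad
\rho(t,x)=\frac1{4\tau h}\,e^{-|t|/\tau-|x|/h}.
\]
They are chosen because
\begin{gather}
\Lambda''=h^{-2}(\delta_{-h}-2\delta_0+\delta_h),\label{tent}\\
\rho(t',x')\le e^2\rho(t,x)\quad\text{if } |t'-t|\le\tau,\ |x'-x|\le h.
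\label{cell}
\end{gather}
Let $*$ denote convolution in $(t,x)$. Since $\norm{u(t)}_1=1$ and
$\norm{\eta(t)}_1\le c$, the functions $\rho*u$ and $\rho*\eta$ are bounded.
For $n=0,1,\dots$ we set
\[
p_n(x)=\int_\R\Lambda(y)\,(\rho*u)(n\tau,x-y)\,dy,\qquad
q_n(x)=\frac1\tau\int_{n\tau}^{(n+1)\tau}(\rho*\eta)(s,x)\,ds.
\]
Each $p_n$ is a strictly positive probability density. We write
$n(t)=\lfloor t/\tau\rfloor$, and leave the dependence on $\tau$ implicit.

\begin{lemma}\label{LDiff}
\begin{enumerate}
\item[a)] $p_{n+1}=p_n+\frac{\tau}{2h^2}Dq_n$.
\item[b)] $0\le q_n\le8c\,p_n$.
\item[c)] As $\tau\to0$, we have $\norm{p_{n(t)}-u(t)}_1\to0$ for every
$t\ge0$, and $\int_0^T\norm{q_{n(t)}-\eta(t)}_1dt\to0$ for every $T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{weak}, for every real $t$ we have
$u(t+\tau)-u(t)=\frac12\big(\int_t^{t+\tau}\eta(s)\,ds\big)''$ in the sense of
distributions. Convolving in $x$ with $\Lambda$ and using \eqref{tent}, we get
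for a.e.\ $x$
\[
\int_\R\Lambda(y)\big(u(t+\tau,x-y)-u(t,x-y)\big)dy
=\frac1{2h^2}\int_t^{t+\tau}D\eta(s,x)\,ds .
\]
Now convolve both sides with $\rho$, apply Fubini's theorem, and take $t=n\tau$.

b) Let $s\in[n\tau,(n+1)\tau]$ and $|y|\le h$. By \eqref{dom} and \eqref{cell},
\[
0\le(\rho*\eta)(s,x)\le c\,(\rho*u)(s,x)\le ce^2(\rho*u)(n\tau,x-y).
\]
Average over $s$, integrate against $\Lambda(y)dy$, and note that $e^2<8$.

c) Let $(f,f_n)$ stand for $(u,p_n)$ or for $(\eta,q_n)$. In both cases
$f_{n(t)}(x)$ is an average of values $(\rho*f)(t',x')$ with $|t'-t|\le\tau$ and
$|x'-x|\le h$. Since $\rho$ has mass one, \eqref{cell} gives
\[
|f_{n(t)}(x)-f(t,x)|\le e^2\iint\rho(t-s,x-y)\,|f(s,y)-f(t,x)|\,ds\,dy .
\]
Changing variables and integrating in $x$, we obtain
\[
\norm{f_{n(t)}-f(t)}_1\le\frac{e^2}4\iint e^{-|s|-|y|}
\norm{f(t-\tau s,\cdot-hy)-f(t)}_1\,ds\,dy .
\]
Fix $(s,y)$ and consider the norm on the right. For $f=u$ it is at most $2$, and
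it tends to zero because $u\in C(\R;L^1(\R))$ and translations are continuous in
$L^1(\R)$. For $f=\eta$ its integral over $t\in[0,T]$ is at most $2cT$, and it
tends to zero because translations are continuous in $L^1(\R^2)$ and $\eta$ is
integrable on $[-1,T+1]\times\R$. Dominated convergence gives both assertions.
\end{proof}

Put $a_n=q_n/p_n$. By b) and the choice of $h$, we have
$0\le\tau a_n/h^2\le1$. So we can define a Markov chain $(\xi_n)$ on $\R$ as
follows: $\xi_0$ has density $p_0$ and, given $\xi_n=x$,
\begin{equation}\label{walk}
\xi_{n+1}=
\begin{cases}
x\pm h&\text{with probability }\frac{\tau}{2h^2}\,a_n(x)\text{ each},\\
x&\text{otherwise.}
\end{cases}
\end{equation}
Let $X$ be the continuous process which equals $\xi_n$ at time $n\tau$ and is
affine in between. Let $\bar X_t=X_{\tau n(t)}=\xi_{n(t)}$.

\begin{lemma}\label{LWalk}
\begin{enumerate}
\item[a)] $\xi_n$ has density $p_n$ for every $n$.
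\item[b)] If $s<t$ are multiples of $\tau$, then
\[
X_t-X_s\qquad\text{and}\qquad(X_t-X_s)^2-\int_s^ta_{n(r)}(\bar X_r)\,dr
\]
have conditional expectation zero given $(X_r)_{r\le s}$.
\item[c)] $\E|X_t-X_s|^4\le C|t-s|^2$ for all $s,t\ge0$, where $C$ depends only
on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $\xi_n$ has density $p_n$, then by \eqref{walk} and Lemma \ref{LDiff} a),
$\xi_{n+1}$ has density $p_n+\frac\tau{2h^2}D(a_np_n)=p_{n+1}$.

b) Given $\xi_0,\dots,\xi_n$, the step $\xi_{n+1}-\xi_n$ is symmetric, is bounded
by $h$, and has variance $\tau a_n(\xi_n)$. Sum over the steps between $s$ and $t$.

c) Fix $m$ and let $S_l=\xi_{m+l}-\xi_m$. The same properties of the steps give
$\E S_l^2\le lh^2$ and $\E S_{l+1}^4\le\E S_l^4+6lh^4+h^4$. Hence
$\E S_l^4\le3l^2h^4=3(8c)^2(l\tau)^2$, which is the claim for multiples of
$\tau$. If $s,t$ lie in one interval $[n\tau,(n+1)\tau]$, then
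$|X_t-X_s|^2\le h^2|t-s|^2/\tau^2\le8c|t-s|$. Any increment is a sum of at most
three increments of these two kinds, over subintervals.
\end{proof}

\section{The probabilistic representation}

\begin{defi}\label{DRep}
Let $u$ be the solution of Proposition \ref{PSol}. A {\bf probabilistic
representation} of \eqref{PME} consists of a bounded Borel function $\chi$ on
$\R_+\times\R$ and of a filtered probability space, carrying a Wiener process
$W$ and a continuous adapted process $Y$, such that
\begin{equation}\label{rep}
\left\{
\begin{array}{l}
Y_t=Y_0+\int_0^t\chi(s,Y_s)\,dW_s,\quad t\ge0,\\[1mm]
\chi(t,x)\in\Phi(u(t,x))\quad\text{for } dt\otimes dx\text{-a.e. }(t,x),\\[1mm]
Y_t\text{ has density }u(t)\quad\text{for every }t\ge0.
\end{array}
\right.
\end{equation}
\end{defi}

\begin{theo}\label{TMain}
Under Hypothesis \ref{H1}, equation \eqref{PME} has a probabilistic
representation, with
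\begin{equation}\label{chi}
\chi=\sqrt{\eta/u}\ \text{ on }\{u>0\},\qquad \chi=\phi_0\ \text{ on }\{u=0\},
\end{equation}
where $\phi_0$ is any element of $\Phi(0)$.
\end{theo}

For degenerate $\beta$ we have $\phi_0=0$, and $\chi$ is the function $\chi_u$ of
\cite{BaRR}. Restricting time to $[0,T]$, we recover both cases of
\cite[Theorem 5.4]{BaRR}; see also Remark \ref{RFin}.

\begin{proof}
The function $\chi$ is bounded by \eqref{dom}. It satisfies $\chi^2u=\eta$ and
the second line of \eqref{rep}.

\medskip
{\it Step 1: the process and its marginals.} Consider the processes $X$ of
Section 3 for $\tau=2^{-k}$, $k\ge1$. Their initial densities converge to $u_0$
in $L^1(\R)$. By Lemma \ref{LWalk} c) and Proposition \ref{PTight}, we may assume
that, along a subsequence, $X$ converges a.s., locally uniformly, to a continuous
process $Y$. All limits in $\tau$ are taken along this subsequence.

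For every $t$ we have $\bar X_t\to Y_t$ a.s. The density of $\bar X_t$ is
$p_{n(t)}$, which tends to $u(t)$ in $L^1(\R)$. So $Y_t$ has density $u(t)$.

\medskip
{\it Step 2: the martingale property.} Let $s<t$ be dyadic rationals; they are
multiples of $\tau$ once $\tau$ is small. Let $\Theta:C([0,s])\to[-1,1]$ be
continuous, and write $\Theta(X)$ for $\Theta(X|_{[0,s]})$. By Lemma \ref{LWalk} c),
the variables $(X_t-X_s)^2$ are uniformly integrable. Hence Lemma \ref{LWalk} b)
gives
\begin{equation}\label{mart}
\E\big[(Y_t-Y_s)\,\Theta(Y)\big]=0 .
\end{equation}

{\it Step 3: the quadratic variation.} Keep $s,t,\Theta$ fixed. For a bounded
Borel function $g$ on $[s,t]\times\R$, put
\begin{align*}
I(g)&=\E\Big[\Big((Y_t-Y_s)^2-\int_s^tg(r,Y_r)\,dr\Big)\Theta(Y)\Big],\\
d(g)&=\int_s^t\!\int_\R|\chi^2-g|\,u\,dx\,dr=\int_s^t\norm{\eta(r)-g(r)u(r)}_1dr .
\end{align*}
We claim that $I(\chi^2)=0$. Suppose that $g$ is bounded and continuous. By
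Lemma \ref{LWalk} b) and a),
\begin{align*}
\Big|\E\Big[\Big((X_t-X_s)^2-\int_s^tg(r,\bar X_r)\,dr\Big)\Theta(X)\Big]\Big|
&\le\E\int_s^t\big|a_{n(r)}(\bar X_r)-g(r,\bar X_r)\big|\,dr\\
&=\int_s^t\norm{q_{n(r)}-g(r)\,p_{n(r)}}_1dr .
\end{align*}
As $\tau\to0$, the left-hand side tends to $|I(g)|$, by continuity of $g$ and
uniform integrability. The right-hand side tends to $d(g)$, by Lemma \ref{LDiff} c).
So $|I(g)|\le d(g)$. Since $Y_r$ has density $u(r)$, we also have
$|I(\chi^2)-I(g)|\le d(g)$. Therefore
\[
|I(\chi^2)|\le2\,d(g).
\]
Bounded continuous functions are dense in $L^1([s,t]\times\R,\,u\,dr\,dx)$, so
$d(g)$ can be made arbitrarily small. This proves the claim.

\medskip
{\it Step 4: conclusion.} By Fatou's lemma, $Y$ satisfies the bound of
Lemma \ref{LWalk} c). Approximating $s$ and $t$ from the right by dyadic
rationals, we can therefore extend \eqref{mart} and $I(\chi^2)=0$ to all
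$0\le s<t$. The variables $\Theta(Y)$ generate $\sigma(Y_r,\ r\le s)$. By a
monotone class argument, $M=Y-Y_0$ is a continuous square integrable martingale
in the filtration of $Y$, and
\[
[M]_t=\int_0^t\chi^2(r,Y_r)\,dr .
\]
Proposition \ref{PDoob}, with $\sigma_r=\chi(r,Y_r)$, gives the first line of
\eqref{rep}.
\end{proof}

\begin{rem}\label{RFin}
\begin{enumerate}
\item Section 3 and Steps 1--4 use only \eqref{weak}, \eqref{dom} and the fact
that $u$ is an $L^1$-continuous curve of probability densities. They thus prove
the superposition principle for such curves, in dimension one and without drift.
\item The definition in \cite[Section 5]{BaRR} is printed with
$\chi_u\in(L^1\cap L^\infty)([0,T]\times\R)$. Integrability with respect to
$dt\,dx$ is neither checked nor used there, and the later formulation in
\cite{BCR} asks only for boundedness, as we do. It does hold if $\beta$ is
degenerate and vanishes on $[0,e_c[$ with $e_c>0$, since then
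$\chi\le\sqrt c\,u/e_c$ a.e. It cannot be required in general. Take
$\Phi(r)=\min(|r|,1)^{1/2}$ and $u_0(x)=1/(\pi(1+x^2))$, which satisfy both
conditions of \cite{BaRR}. Since $(u_0^2)''\ge-2u_0$, the function $e^{-t}u_0$ is
a subsolution of \eqref{PME}. The comparison principle (see \cite{Vaz}) gives
$u\ge e^{-t}u_0$. Hence $\Phi(u)\ge(e^{-t}u_0)^{1/2}$, which is not integrable.
\end{enumerate}
\end{rem}

\end{document}
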